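# Deciding separation logic with arrays, pointer arithmetic and user-defined inductive predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entailment in separation logic has been decided for arrays and pointer arithmetic with a few built-in predicates, and for user-defined inductive predicates without pointer arithmetic. We decide it for a logic with both, which also has length counters and ordered data. The problem is co2NEXP-complete. The stacks at which an entailment holds form a computable Presburger set, which gives weakest biabduction solutions over any finite vocabulary. Without a fixed vocabulary, biabduction is undecidable. We also settle the original array separation logic: entailment and biabduction are undecidable, and the restricted entailment problem of Brotherston, Gorogiannis and Kanovich is coNEXP-complete.

## 1. Introduction

Programs mix arrays with linked structures, as in lists of buffers, intrusive lists and allocator chunk lists. Existing decision procedures fall into two families, and neither covers this mixture.

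**Arithmetic with fixed predicates.** Brotherston, Gorogiannis and Kanovich [1] introduced array separation logic (ASL). They proved quantifier-free biabduction NP-complete. When no quantified variable is stored in a cell, they proved entailment $\Pi_2^P$-hard and reduced it to $\Pi_2$ Presburger arithmetic. They left open this gap, the computation of weakest biabduction solutions, and the combination with other data structures.

Kimura and Tatsuta [2] decided entailment under a different restriction on quantifiers. They also decided quantifier-free entailment with built-in singly and doubly linked lists. Brotherston and Kanovich [3] obtained a coNEXP lower bound, but with Boolean pure formulas, which ASL lacks. Su, Wu and Sighireanu [4] asked whether pointer arithmetic *inside* inductive definitions admits decision procedures, and gave one for a single built-in predicate. Le [5] treats user-defined predicates with arrays, but only for satisfiability.

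**User-defined predicates without pointer arithmetic.** Iosif, Rogalewicz and Šimáček [6] decided entailment for progressing, connected and established (PCE) rules. This problem is 2EXPTIME-complete [7, 8]. It has been extended to dangling pointers [9, 10] and to overlaid structures [11]. Echenim and Peltier [12] showed that adding successor or order atoms, with their negations, makes it undecidable.

**New results.** We avoid that obstruction by tying arithmetic to ownership: a rule may form the address $u+1$ when it allocates $u$. This suffices to define arrays, field offsets and contiguous sequences of variable-size blocks.

1. Entailment is decidable and **co2NEXP-complete** for user-defined predicates with this pointer arithmetic and Presburger constraints (Theorems 1 and 2). The antecedent's rules are arbitrary. The succedent obeys three conditions, none of which can be dropped. The result extends to ordered data (Theorem 3).
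2. The weakest anti-frame over any finite vocabulary is computable. Unrestricted biabduction is undecidable (Theorem 4).
3. In ASL itself, entailment and biabduction are undecidable. The restricted entailment problem of [1] is coNEXP-complete (Theorem 5).

Here co2NEXP is the complement of nondeterministic time $2^{2^{\mathrm{poly}}}$. To my knowledge, Theorem 1 is the first entailment procedure for user-defined predicates with pointer arithmetic. Its special cases include PCE entailment, quantifier-free ASL entailment, and the array-and-list logic of [2].

## 2. The logic

Fix a number $k\ge1$ of fields and a finite set of *global* variables. A *state* $(s,h)$ consists of a stack $s$, mapping globals to $\mathbb N$, and a finite partial map $h:\mathbb N\rightharpoonup\mathbb N^k$. The *cells* of $h$ are the tuples $(a,a+1,h(a))$ with $a\in\operatorname{dom}h$.

An *arithmetic formula* is a Boolean combination of linear inequalities and congruences with constant moduli. A *body* is a $*$-conjunction of the following atoms over global and local variables.

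- $\mathsf{cell}(u,u';\vec v)$, meaning $u\mapsto\vec v$ and $u'=u+1$. We call $u$ its *address*, $u'$ its *successor*, and both its *ends*.
- $u=v$ and $u\ne v$.
- A *call* $P(\vec u)$.
- $\mathsf{tick}_c$, which adds one to the counter $c$.
- $\mathsf{assert}\ \theta(\vec u)$, with $\theta$ arithmetic.

A *rule* has the form $P(\vec y)\Leftarrow\beta$, with distinct local parameters $\vec y$ and a body $\beta$. A *formula* has the form $\pi:\beta$, where $\pi$ is an arithmetic formula over globals and counters. Local variables other than parameters are existential, and $\_$ denotes a fresh one.

A *derivation* of $\beta$ in $(s,h)$ is a finite tree. Its root is labelled by $\beta$ and its other nodes by rules. Every node has a valuation of its local variables and of all globals, extending $s$. We require:

- The children of a node correspond to its calls, with matching predicates. Parameters take the values of the arguments.
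- All equalities and disequalities hold.
- The cell atoms, evaluated, list each cell of $h$ exactly once.

A derivation of $\beta*\mathsf{true}$ is a derivation of $\beta$ in a subheap. Derivations ignore assertions.

A state *satisfies* $\pi:\beta$ if it has a derivation in which $\pi$ and all assertions hold. Here $c$ denotes the number of occurrences of $\mathsf{tick}_c$ in that derivation. This is the usual least-fixed-point semantics.

An *antecedent* is any formula that uses neither assertions nor $\mathsf{true}$. A *succedent* may use both. It is **admissible** if it satisfies the following conditions.

**(C1) Connectivity.** Each rule it uses either has no cells and no calls, or has cell atoms $c_1,\dots,c_r$, with $r\ge1$, such that:

- the first parameter is an end of $c_1$;
- each later $c_i$ has an end that occurs in an earlier one;
- the first argument of each call is a global or occurs in some $c_i$.

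This condition does not restrict the top-level body.

**(C2) Guarded disequalities.** In every derivation, each disequality either has a side whose value is that of a global, or has both values among the addresses of the derivation's cells.

**(C3) Unambiguity.** If the succedent uses counters or assertions, each state has at most one derivation of its body.

Conditions (C1) and (C2) adapt those of [6, 10], and PCE entailments satisfy them. Condition (C3) holds when the arguments and the heap determine each rule and its valuation. Conditions (C2) and (C3) are assumptions on the input.

**Theorem 1.** Given an antecedent $A$ and admissible succedents $B_1,\dots,B_m$, one can compute in doubly exponential time an existential Presburger formula defining
$$\{s:\ \text{for some }h,\ (s,h)\models A\text{ and }(s,h)\not\models B_j\text{ for all }j\}.$$
Hence deciding $A\models B_1\vee\dots\vee B_m$ is in co2NEXP.

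### Examples

The following rules satisfy (C1). Alternatives are separated by $\mid$.
$$\begin{aligned}
\mathsf{arr}(u,v)&\Leftarrow u=v\ \mid\ \mathsf{cell}(u,u';\_)*\mathsf{arr}(u',v)\\
\mathsf{ls}(u,v)&\Leftarrow u=v\ \mid\ u\ne v*\mathsf{cell}(u,\_;w)*\mathsf{tick}_c*\mathsf{ls}(w,v)\\
\mathsf{chunks}(u,v)&\Leftarrow u=v\ \mid\ \mathsf{cell}(u,u';w)*\mathsf{arr}(u',w)*\mathsf{chunks}(w,v)\\
\mathsf{bufs}(u)&\Leftarrow u=\mathsf{nil}\ \mid\ u\ne\mathsf{nil}*\mathsf{cell}(u,u_1;w)*\mathsf{cell}(u_1,u_2;e)*\mathsf{arr}(u_2,e)*\mathsf{bufs}(w)
\end{aligned}$$
They describe the array $[u,v)$, a list with its length, contiguous variable-size chunks, and a list of variable-length buffers. An ASL term such as $x+n$ is named by a global, with its defining equation in the antecedent.

Rules can also constrain the lengths of their own arrays by any Presburger formula. In a succedent this is an assertion. In an antecedent, write the constraint as a finite union of linear sets $b+\mathbb Np_1+\dots+\mathbb Np_t$ [18]. For each set, define a predicate with one recursive rule per period and one rule for the base. The rule for a vector $p$ allocates the next $p[i]$ cells of the $i$th array. This translation preserves decidability, though it may enlarge the input.

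## 3. Proof of Theorem 1

Heaps with address adjacency have unbounded treewidth, because a list can visit a block of memory in any order. We first move a countermodel into general position without changing its stack, which removes almost all accidental adjacency. Tree automata then recognise the possible shapes. Whether a shape fits a given stack depends on only two numbers per global.

The use of treewidth follows [6]. Countermodels in general position appear, without arithmetic, in [9]. The reuse of finitely many names follows [13].

Write $B_j=\pi_j:\beta_j$. By copying, assume that different $B_j$ use different predicates.

### 3.1 Naming a failure

For each assertion $\theta(\vec u)$, add fresh globals $\vec w_\theta$. A derivation of $\beta_j$ is *failing* if $\pi_j$ is false in it, or if some occurrence of an assertion $\theta(\vec u)$ is false with $\vec u$ taking the values $s(\vec w_\theta)$. A state *refutes* $B_j$ if it has no derivation of $\beta_j$ or has a failing one.

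A state that does not satisfy $B_j$ refutes it for suitable values of the $\vec w_\theta$. Conversely, a state that refutes $B_j$ does not satisfy it. If $B_j$ uses counters or assertions, this follows from (C3). Otherwise a failing derivation means that $\pi_j(s)$ is false.

So we look for states that satisfy $A$ and refute every $B_j$. Let $n$ be the total number of globals, and let $K$ be the set of their values.

### 3.2 Spreading a countermodel

Call a derivation *tree-like* if there is a set $C\supseteq K$ of at most $2n$ values such that every other value is taken on a connected set of nodes.

**Lemma 3.1.** Suppose $(s,h)$ satisfies $A$ and refutes every $B_j$. Then some $(s,h')$ satisfies $A$ by a tree-like derivation and refutes every $B_j$.

*Proof.* Let $D$ witness $(s,h)\models A$. Consider pairs $(t,a)$, where $a$ is the value of a variable at node $t$. Identify $(t,a)$ with $(t',a)$ when $t$ and $t'$ are adjacent. Call the resulting classes *points*, and write $\operatorname{val}(p)$ for the value of a point $p$. Globals have values at every node, so each $a\in K$ is the value of exactly one point.

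Each cell atom gives an edge from its address point to its successor point. Values increase by one along edges, and addresses are distinct. The points therefore form disjoint paths, which we call *chains*. A chain may be a single point. Every point of a chain except the last is the address of a cell.

A chain is *pinned* if it contains a point with value in $K$. At most $n$ chains are pinned. Let $\operatorname{val}'$ agree with $\operatorname{val}$ on pinned chains. Let it translate the other chains to pairwise disjoint intervals above all values in $D$.

Define $f(\operatorname{val}'(p))=\operatorname{val}(p)$, and let $f$ be the identity elsewhere. This is well defined, because distinct points share a new value only if both lie on pinned chains. By construction,
$$\text{for } a\in K:\qquad f(b)=a\iff b=a.\tag{1}$$

Replace $\operatorname{val}$ by $\operatorname{val}'$ in $D$. Equalities, parameter passing, successors, globals and counters are preserved. Disequalities hold and addresses are distinct, because this is so after applying $f$. We obtain a derivation $D'$ witnessing $(s,h')\models A$. Moreover, $f$ maps the cells of $h'$ bijectively onto those of $h$.

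Suppose two distinct points share a new value. Both lie on pinned chains, and they cannot both be addresses of cells. So one is the last point of a pinned chain. Adding the values of these last points to $K$ gives a set $C$ which shows that $D'$ is tree-like.

It remains to refute $B_j$. If $(s,h')$ has no derivation of $\beta_j$, we are done. Otherwise let $F$ be one. Applying $f$ to its valuations gives a derivation $fF$ in $(s,h)$. Only the disequalities need checking. They follow from (C2), using (1) and the injectivity of $f$ on $\operatorname{dom}h'$.

Since $(s,h)$ refutes $B_j$, it therefore has a failing derivation. If $B_j$ has no counters or assertions, then $\pi_j(s)$ is false and $F$ fails too. Otherwise (C3) says that the failing derivation is $fF$. Now $F$ has the same counters as $fF$. By (1), it also has the same value wherever $fF$ has a value in $K$. Hence $F$ fails. ∎

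### 3.3 Codes

Let $b$ bound the number of variables in the body of $A$ and in each of its rules. Fix $2n$ *global names* and $2b$ *local names*.

A *code* is a tree labelled like a derivation of the body of $A$, with names as values. Each global takes one global name throughout. Parameter passing, equalities and disequalities must hold literally for names. No condition is yet imposed on cells.

The *bag* of a node consists of all global names and the names used at that node. Identifying equal names in adjacent bags gives the *elements* of the code.

A code is *proper* if each element is the address of at most one cell atom, each element is the successor of at most one, and the address-to-successor edges are acyclic. Its elements then form chains. A *placement* is an injection $\iota$ from elements to $\mathbb N$ that increases by one along these edges. A placement turns a proper code into a derivation in some state.

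Every tree-like derivation arises this way. Pad $C$ to size $2n$ and give its members the global names. Name the other values from the root down. A value present at the parent keeps its name, and new values get distinct local names unused at the parent. By connectedness, distinct elements then have distinct values.

For a global $x$, let $\ell_x$ and $r_x$ be the numbers of edges before and after its element on its chain. Write $x\sim y$ if $x$ and $y$ lie on the same chain.

**Lemma 3.2.** A proper code has a placement with stack $s$ if and only if, for all globals $x,y$:

- $s(x)\ge\ell_x$;
- if $x\sim y$, then $s(x)-\ell_x=s(y)-\ell_y$;
- if $x\not\sim y$, then $[s(x)-\ell_x,\,s(x)+r_x]$ and $[s(y)-\ell_y,\,s(y)+r_y]$ are disjoint.

*Proof.* The conditions say exactly that the chains containing globals are placed consistently and disjointly in $\mathbb N$. The other chains can be placed above them. ∎

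Call this quantifier-free condition $\mathrm{Place}_\sim(s,\vec\ell,\vec r)$.

### 3.4 Automata

Codes are trees of polynomial rank over an alphabet of exponential size. We use nondeterministic bottom-up tree automata. Transitions may carry vectors of natural numbers, and the *weight* of a run is their sum.

**Lemma 3.3.** Consider trees with bags of at most $W$ vertices, each vertex occupying a connected set of nodes. Each node lists tokens, directed edges, equations and disequations on its bag. Some vertices are marked *rigid*. Each of the following can be checked bottom-up with $O(W^2)$ bits of state.

- (a) The number of tokens on each vertex lies in a subset of $\{0,1\}$ specified by its label.
- (b) The edges form an acyclic graph.
- (c) The equations and disequations have a solution in $\mathbb N$ that is injective on rigid vertices.

*Proof.* For (a), store the counts for the current bag, and check each vertex when it leaves or at the root. For (b), store reachability between bag vertices through the edges seen so far.

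For (c), take the equivalence relation generated by the equations. A solution exists exactly when no class contains two rigid vertices or both sides of a disequation. Store the classes that meet the bag, restricted to the bag. Also store which pairs of them are joined by a disequation, and which contain a rigid vertex that has left. A class that no longer meets the bag cannot grow, so this information suffices. ∎

An automaton can also guess vertex labels. It stores those of the current bag and compares them with its children's.

**Lemma 3.4.** For each equivalence relation $\sim$ on the globals, an automaton of exponential size accepts the proper codes with that relation. The weight of each accepting run consists of $\vec\ell$, $\vec r$ and the counters of $A$.

*Proof.* Being a code is a local condition. Properness is checked by Lemma 3.3(a) and (b).

For each global $x$, guess a mark in $\{-,0,+,\bot\}$ for each element. Require that:

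- exactly the element of $x$ has mark $0$;
- each edge has marks $(-,-)$, $(-,0)$, $(0,+)$, $(+,+)$ or $(\bot,\bot)$;
- each $-$ has an outgoing edge, and each $+$ has an incoming edge.

On disjoint finite paths, this forces $-$ to mark exactly the elements before $x$, and $+$ exactly those after it. Count the edges leaving a $-$, the edges entering a $+$, and the ticks. The marks of the globals determine $\sim$. ∎

Next we express failure by counters. In $\beta_j$ and its rules, replace each assertion $\theta(\vec u)$ either by nothing or by $\vec u=\vec w_\theta*\mathsf{tick}_{c_\theta}$, where $c_\theta$ is a new counter. Do this in all possible ways, and call the resulting system $\beta_j'$. It may have several top-level bodies. Put
$$\pi_j'\ =\ \neg\pi_j\ \vee\ \bigvee_\theta\bigl(c_\theta\ge1\wedge\neg\theta(\vec w_\theta)\bigr).$$
A state has a derivation of $\beta_j$ exactly when it has one of $\beta_j'$. It has a failing derivation of $\beta_j$ exactly when it has a derivation of $\beta'_j$ satisfying $\pi_j'$.

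**Lemma 3.5.** One can construct in exponential time an automaton $\mathcal M_j$ with the following property. For every proper code and every placement of it, the weights of accepting runs are exactly the counter vectors of derivations of $\beta_j'$ in the resulting state.

*Proof.* **Normal form.** Replace each top-level cell by a call to a new one-cell predicate.

In a rule with several cells, (C1) arranges the cells in a tree rooted at $c_1$: the parent of $c_i$ is an earlier cell containing an end of $c_i$. Move each $c_i$ with $i>1$ into a new predicate, called from its parent. This predicate receives all variables of the rule, with that end first. Assign each original call to a cell containing its first argument, or to $c_1$ if that argument is global.

Finally, inline the cell-free rules in all possible ways and delete them.

These steps preserve the possible counter vectors in each state. There are now at most exponentially many rules and top-level bodies, each of polynomial size. Every rule has exactly one cell and satisfies (C1).

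**Certificates.** A *port* is a pair $(e,\varepsilon)$, where $e$ is an element and $\varepsilon\in\{0,1\}$. Suppose a cell with address $e$ and successor $e'$ is assigned a rule. The cell *serves* $(e,0)$ if the rule's first parameter is its address variable, and $(e',1)$ otherwise. By properness, no port is served twice.

A certificate chooses:

- a top-level body;
- a rule for each cell of the code, or for some of the cells if $\mathsf{true}$ is present;
- for each call in these bodies, a port at which it is *aimed*;
- for each port, a predicate or the label "unused".

A call in the rule of a cell at node $t$ must be aimed at a port whose element is in the bag of $t$. A top-level call is recorded at exactly one node whose bag contains the element of its port.

The certificate must satisfy three conditions.

1. A port labelled $P$ is served by exactly one cell, whose rule has head $P$. Exactly one call is aimed at it, and that is a call to $P$. Unused ports are neither served nor aimed at.
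2. The graph with edges from the port served by a cell to the ports aimed at by its calls is acyclic.
3. The following system has a solution that is injective on elements.

The unknowns of the system are the elements, a separate copy of the variables for each chosen rule and for the top-level body, and a tuple of arguments for each used port. The constraints are:

- each global equals its element;
- each rule's cell atom agrees componentwise with the cell it is assigned to;
- each rule's parameters equal the tuple of the port served;
- each call's arguments equal the tuple of the port aimed at;
- the equalities and disequalities of the chosen bodies hold.

**Correctness.** Given a certificate, conditions 1 and 2 arrange the chosen rules in a tree under the top-level body. Compose the solution in condition 3 with a permutation of $\mathbb N$ so that it agrees with the placement on elements. The cell atoms then evaluate to the actual cells, including their successors. This gives a derivation.

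Conversely, given a derivation, assign to each used cell the rule that uses it. Aim each call at the port served by the corresponding child. The element of that port has the value of the call's first argument. For a call in a rule, this argument is global or occurs in the caller's cell. Since the placement is injective, the element lies in the required bag. Conditions 1–3 follow.

**Checking.** Ports and their tuples belong to the bags of their elements. The variables of a chosen rule belong only to the bag of its cell's node. Top-level variables and calls belong to every bag. These enlarged bags have polynomial size, and each constraint lies within one of them.

The automaton guesses the certificate and checks it by Lemma 3.3, with the elements rigid. Its weights count the ticks in the chosen bodies. ∎

### 3.5 The Presburger formula

Fix $\sim$ and $J\subseteq\{1,\dots,m\}$. Take the product of:

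- the automaton of Lemma 3.4;
- the complement of $\mathcal M_j$, without weights, for each $j\in J$;
- $\mathcal M_j$, with its own weight coordinates, for each $j\notin J$.

By the subset construction, this product can be built in doubly exponential time.

View its states as nonterminals, and its transitions as productions that emit their weights. The weights of accepting runs then form the Parikh image of a context-free grammar. An existential Presburger formula for such an image is computable in time polynomial in the grammar [14].

Conjoin that formula with $\mathrm{Place}_\sim$, the arithmetic part of $A$, and $\pi_j'$ for each $j\notin J$. Existentially quantify everything except the original globals. Take the disjunction over $\sim$ and $J$.

If $s$ satisfies the result, Lemmas 3.2, 3.4 and 3.5 give a state that satisfies $A$ and refutes every $B_j$. Conversely, Section 3.1 and Lemma 3.1 turn any countermodel into one given by a placed proper code. Taking $J$ to index the bodies with no derivation shows that its stack satisfies the formula.

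Existential Presburger arithmetic is in NP, so non-entailment is in 2NEXP. This proves Theorem 1. ∎

If all arithmetic parts are trivially true and there are no assertions, only an emptiness test is needed, since every proper code has a placement. That case is 2EXPTIME-complete, with hardness from [8].

## 4. The matching lower bound

**Theorem 2.** Entailment is co2NEXP-hard. This holds without counters or assertions, and with arithmetic parts that state only disequalities and equalities of array lengths.

*Proof.* We use the standard tiling problem [15, Theorem 6.1.2]. There is a finite tile set $T$, with horizontal and vertical compatibility relations $H$ and $V$, for which the following is 2NEXP-hard. Given a word of $n$ tiles, is there a tiling of the torus $\mathbb Z_N^2$, with $N=2^{2^n}$, whose first row begins with that word?

We construct an entailment that fails exactly when a tiling exists. Array lengths will encode sets of positions in binary.

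**Blocks.** Put $M=2^n$ and $L=2M+2$. A cell holds a letter and four pointers. The alphabet $\Sigma$ consists of markers $\mathsf m_0,\mathsf m_1,\mathsf m_2,\mathsf m_+$, bits $(f,b)$ with $f\in\{1,2\}$ and $b\in\{0,1\}$, and $\#$.

The letters and $\mathsf{nil}$ are pairwise distinct globals. The antecedent allocates $\mathsf{nil}$ and fills it with $\mathsf{nil}$. Unused pointers are $\mathsf{nil}$.

A *block* is a linked list of $L$ cells. It holds a marker, $M$ bits $(1,\cdot)$ encoding a number $i$, $M$ bits $(2,\cdot)$ encoding a number $j$, and $\#$. Least significant bits come first. Its *position* is $(i,j)$ and its *number* is $\nu(i,j)=i+Nj$. The $\#$ cell points to the child blocks.

Arbitrary, all-zero and all-one blocks are definable by $O(n)$ doubling rules of the form $W_{r+1}(u,v)\Leftarrow W_r(u,w)*W_r(w,v)$.

**The antecedent.** A *counting tree* is a binary tree of blocks. Its inner blocks have two children marked $\mathsf m_+$, and its leaves are all-one blocks. Each leaf also allocates one $\mathsf{nil}$-filled cell of a designated array. To define this, give the predicate two extra parameters $a,b$. A leaf allocates $\mathsf{cell}(a,b;\mathsf{nil},\dots,\mathsf{nil})$. An inner block passes $(a,c)$ and $(c,b)$ to its children.

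The antecedent generates a *spine*: a path of blocks marked $\mathsf m_+$, whose first block is all-zero and whose last is all-one. Each spine block chooses tiles $d_0,d_1,d_2$ with $(d_0,d_1)\in H$ and $(d_0,d_2)\in V$. In the first $n$ blocks, $d_0$ follows the input word.

For $q=0,1,2$, each spine block also has a counting tree as a child. Its root is marked $\mathsf m_q$, and it appends its cells to an array $R_{q,d_q}$. The spine predicate carries the current ends of these $3|T|$ arrays. Their endpoints are globals, and the arithmetic part requires
$$|R_{0,d}|=|R_{1,d}|=|R_{2,d}|\qquad(d\in T).\tag{2}$$

Let $\delta_0=(0,0)$, $\delta_1=(1,0)$ and $\delta_2=(0,1)$. Call the heap *correct* if:

- each child marked $\mathsf m_q$ has its parent's position plus $\delta_q$ in $\mathbb Z_N^2$;
- each child marked $\mathsf m_+$ has its parent's number plus one, without overflow.

In a correct heap, the spine lists every position once, in order. A counting tree with root number $e$ has $2^{N^2-1-e}$ leaves. Therefore
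$$|R_{q,d}|=\sum_{p:\ d_q(p)=d}2^{\,N^2-1-\nu(p+\delta_q)}.$$
The exponents in each sum are distinct. By uniqueness of binary expansions, (2) holds exactly when $d_q(p)=d_0(p+\delta_q)$ for all $p$ and $q$. So the antecedent has a correct model exactly when a tiling exists.

**The succedents.** These detect incorrectness. For nonempty $F\subseteq\{1,2\}$, let $X_F$ be the set of bits $(f,b)$ with $f\in F$. Let $0_F$ and $1_F$ be its zeros and ones. For a marker $\mu$, let $\Sigma_\mu$ be $\Sigma$ without the other markers.

Corresponding bits in a block and its child are $L$ steps apart, and the only marker between them is the child's. So, for children marked $\mu$, an error in copying the fields $F$ is a path spelling
$$(f,b)\ \Sigma_\mu^{L-1}\ (f,1-b),\qquad f\in F.$$
An error in incrementing those fields cyclically is a path spelling one of
$$(\Sigma\setminus X_F)\ 1_F^*\ (f,b)\ \Sigma_\mu^{L-1}\ (f,b),\qquad 0_F\ X_F^*\ (f,b)\ \Sigma_\mu^{L-1}\ (f,1-b),$$
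again with $f\in F$. Use these patterns as follows.

| Marker | Copy | Increment |
|---|---|---|
| $\mathsf m_0$ | $\{1,2\}$ | none |
| $\mathsf m_1$ | $\{2\}$ | $\{1\}$ |
| $\mathsf m_2$ | $\{1\}$ | $\{2\}$ |
| $\mathsf m_+$ | none | $\{1,2\}$ |

Overflow is a marker followed by $1_{\{1,2\}}^*\,\#\,\mathsf m_+$.

Each pattern is a concatenation of factors $S^*$ and $S^r$, with $S\subseteq\Sigma$ and $r<L$. The factor $S^*$ is defined by
$$P(u,v)\Leftarrow u=v\ \mid\ \mathsf{cell}(u,\_;\sigma,p_1,\dots,p_4)*P(p_i,v)\qquad(\sigma\in S,\ 1\le i\le4).$$
For $S^r$, add $O(n)$ parameters holding a binary counter, with two distinct globals as digits and one rule per carry length.

A pattern becomes $P_1(z_0,z_1)*\dots*P_t(z_{t-1},z_t)*\mathsf{true}$, which is admissible. The lettered cells form a tree, so this formula holds exactly when some path matches the pattern. The countermodels are therefore exactly the correct models. The construction takes polynomial time. ∎

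## 5. Ordered data

Add a second sort of variables and fields, called *keys*, ranging over $\mathbb Q$. Antecedent bodies may contain atoms $u<v$ on keys, and $\le$ is expressed by two rules. Arithmetic parts and assertions may also compare keys. Conditions (C1)–(C3) are unchanged. This covers sorted lists, sorted arrays and search trees, together with their sizes.

**Theorem 3.** Entailment with keys is co2NEXP-complete.

*Proof.* Only the upper bound is new.

In Lemma 3.1, leave the key points with values in $K$ fixed. Perturb the others so that all key points have distinct values. Move each by less than half the least gap between distinct key values of $D$. Every atom $u<v$ stays true. The map $f$ is defined as before and satisfies (1), so the rest of that proof is unchanged.

Give codes names of both sorts. A placement must now also map key elements injectively to $\mathbb Q$ and satisfy the atoms $u<v$.

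Guess the total preorder of the key globals. Check that equivalent globals have the same name. Form a graph with an edge for each strict comparison in the preorder and for each atom $u<v$. For a stack with that preorder, a placement of the keys exists exactly when this graph is acyclic. Indeed, any linear extension of an acyclic graph embeds in $\mathbb Q$ while fixing the globals, since $\mathbb Q$ is dense and has no endpoints. Lemma 3.3(b) checks acyclicity.

Lemma 3.5 uses only equations and disequations, so it applies sort by sort. Conjoin the guessed preorder with the formula of Section 3.5, and take the disjunction over preorders. Satisfiability of the result is still in NP in its size. ∎

## 6. Biabduction

The biabduction problem asks for an *anti-frame* $X$ and a *frame* $Y$ such that $A*X$ is satisfiable and $A*X\models B*Y$. Every such $X$ satisfies $A*X\models B*\mathsf{true}$.

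A *vocabulary* is a finite set $\mathcal F$ of bodies without counters or assertions. An example is the set of all conjunctions of distinct spatial atoms over given terms. An *$\mathcal F$-formula* is a disjunction of formulas $\pi:F$, with $F\in\mathcal F$ and $\pi$ any arithmetic formula over the globals.

**Theorem 4.** Let $A$ be an antecedent, and let $B*\mathsf{true}$ be admissible.

- (a) For each vocabulary $\mathcal F$, one can compute the weakest $\mathcal F$-formula $X$ with $A*X\models B*\mathsf{true}$. One can also decide whether some such $X$ has $A*X$ satisfiable.
- (b) Without a fixed vocabulary, the existence of a biabduction solution is undecidable, even when $A$ has a single cell and no calls.

*Proof.* (a) For $F\in\mathcal F$, Theorem 1 and Presburger quantifier elimination give an arithmetic formula $\omega_F$. It defines the stacks at which $A*F\models B*\mathsf{true}$ holds. Put $X^\star=\bigvee_F(\omega_F:F)$.

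Then $A*X^\star\models B*\mathsf{true}$. If $\pi:F$ is a disjunct of another solution, then $\pi$ implies $\omega_F$. So every solution entails $X^\star$. Satisfiability of $A*X^\star$ is decided by Theorem 1 with $m=0$, one disjunct at a time.

(b) We reduce from nonemptiness of the intersection of two context-free languages. The idea of making two grammars parse shared cells comes from the undecidability results of [7].

Let $G_1,G_2$ be in Greibach normal form, with at most two nonterminals on each right side and with start symbols $S_1,S_2$. Letters are pairwise distinct globals. Translate the productions of $G_i$ as follows:
$$\begin{array}{ll}
S\to\sigma: & P_S(u,v)\Leftarrow\mathsf{cell}(u,v;\sigma,\_,\_)\\
S\to\sigma T: & P_S(u,v)\Leftarrow\mathsf{cell}(u,u';\sigma,\_,\_)*P_T(u',v)\\
S\to\sigma TU: & P_S(u,v)\Leftarrow\mathsf{cell}(u,u';\sigma,z_1,z_2)*P_T(u',z_i)*P_U(z_i,v).
\end{array}$$
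Let $g,x,y$ be globals. Let $A$ have body $\mathsf{cell}(g,\_;\_,\_,\_)$, and let $B=Q(g)$, where
$$Q(u)\Leftarrow\mathsf{cell}(u,\_;z,\_,\_)*z=g*P_{S_1}(x,y)\ \mid\ \mathsf{cell}(u,\_;z,\_,\_)*z\ne g*P_{S_2}(x,y).$$

Suppose the languages share a word. Let $X$ spell it in consecutive cells from $x$ to $y-1$, storing the split points of the two parses in the last two fields. Then $A*X$ is satisfiable and entails $B$.

Conversely, take any solution and a model of $A*X$. Set the first field at $g$ equal to $g$, and then different from $g$. Both states satisfy $A*X$, and hence $B*Y$. So the cells from $x$ to $y-1$, which exclude $g$, spell a word of both languages. ∎

For quantifier-free ASL, [1] shows that the array endpoints, the pointer terms and their successors suffice to express a solution whenever one exists. Part (a) gives the weakest anti-frame over those terms. Part (b) shows that the relation observed in [1], where biabduction is easier than entailment, reverses for user-defined predicates.

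## 7. The original logic ASL

In ASL, $k=1$, terms are linear with natural coefficients, and pure parts are *conjunctions* of comparisons. The spatial atoms are $t\mapsto t'$ and the nonempty inclusive block $\mathsf{array}(t,t')$. Formulas may have existential quantifiers.

Write $[t]$ for $\mathsf{array}(t,t)$. Write $t\mapsto\vec v$ for consecutive cells holding the entries of $\vec v$.

**Theorem 5.** In ASL:

- (a) entailment is undecidable;
- (b) biabduction is undecidable;
- (c) entailment is coNEXP-complete if no quantified variable occurs on the right of $\mapsto$.

Universal arithmetic constraints on array contents are a known source of undecidability [19]. Here the difficulty is that ASL has no disjunction.

For (a) and (b), take a two-counter machine with configurations in $\mathbb N^3$ and a quantifier-free transition formula $\mathrm{Step}$. It is undecidable whether a configuration $c_0$ reaches a configuration $c_1$ in at least two steps.

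*Proof of (a).* Write $\neg\mathrm{Step}$ as $C_1\vee\dots\vee C_R$, where each $C_r$ is a satisfiable conjunction of inequalities in six variables. Fix a solution $\vec e_r$ of $C_r$. Put $D=7R+2$ and $T=3RD$. Define
$$A=\mathop{\ast}_{r=1}^R\bigl(6(r-1)\mapsto\vec e_r\bigr)*\mathsf{array}(6R,D-1)*T\mapsto c_0*\mathsf{array}(T+3,T+3\ell+5)*(T+3\ell+6)\mapsto c_1,$$
$$B=\exists\vec p,\vec v,\vec a,\vec b.\ \bigwedge_r C_r(\vec v_r)\wedge T\le\sum_r3p_r\ :\ \mathop{\ast}_{r=1}^R(3p_r\mapsto\vec v_r)*\mathop{\ast}_{i=1}^{R+2}\mathsf{array}(a_i,b_i).$$
In a model of $A$, the cells from $T$ onwards hold an arbitrary sequence of at least three triples, from $c_0$ to $c_1$.

If $B$ holds, some $3p_r$ is at least $D$. It is allocated, so it is at least $T$. That window covers two consecutive triples that violate $\mathrm{Step}$.

Conversely, suppose two consecutive triples satisfy $C_r$. Put window $r$ there, and put the other windows on their fixed solutions. The remaining cells form at most $R+2$ intervals and number at least $R+2$. They therefore split into exactly $R+2$ nonempty arrays, and $B$ holds.

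Thus $A\models B$ exactly when there is no run. ∎

For the other parts we use the standard big-$M$ encoding of disjunction. Let $\varphi$ be built by $\wedge$ and $\vee$ from inequalities $t\le t'$. Number its subformulas $0,\dots,g-1$, with $0$ for $\varphi$ itself. Given $M\ge1$, let $\Pi_\varphi$ be the conjunction of $m_0=0$ and:

- $t\le t'+m_i$, if subformula $i$ is $t\le t'$;
- $m_j\le m_i$ and $m_l\le m_i$, if it is the conjunction of $j$ and $l$;
- $m_j+m_l\le m_i+M$, if it is their disjunction.

Suppose $\Pi_\varphi$ holds with all $m_i\in\{0,M\}$. By induction, $m_i=0$ implies subformula $i$, so $\varphi$ holds. Conversely, suppose $\varphi$ holds and $M$ bounds all its terms. Assigning $0$ to true subformulas and $M$ to false ones satisfies $\Pi_\varphi$.

*Proof of (b).* Take $\varphi=\mathrm{Step}(\vec v)$ and $z=2g$. With free variables $M$ and $\ell$, let $A$ be
$$M\ge1\wedge\ell\ge1:\ \mathop{\ast}_{i<g}\bigl(2i\mapsto(0,M)\bigr)*[z]*(z+1)\mapsto\ell*(z+2)\mapsto c_0*(z+3\ell+5)\mapsto c_1.$$
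Let $B$ be the following, with all variables other than $M$ and $\ell$ existentially quantified:
$$\bigwedge_{i\le g}(a_i+b_i=1)\wedge\ell\le m_g'\wedge\Pi_\varphi:\ \mathop{\ast}_{i\le g}\bigl((2i+a_i)\mapsto m_i*(2i+b_i)\mapsto m_i'\bigr)*(z+2+3m_g)\mapsto\vec v.$$

Take a solution and a model of $A*X$. Replacing the content of $z$ by any $t\in\{0,\dots,\ell\}$ gives another model. In it, $B$ forces $m_i\in\{0,M\}$ for $i<g$, and $m_g=t$. So triples $t$ and $t+1$, counted from address $z+2$, satisfy $\mathrm{Step}$. These triples form a run from $c_0$ to $c_1$.

Conversely, given a run, let $X$ fix $\ell$ and a large enough $M$, and supply the intermediate configurations. For any content $t$ of $z$, the formula $B$ holds on a subheap with $m_g=\min(t,\ell)$. The remaining $3\ell$ cells form at most two intervals. Two existentially quantified arrays serve as $Y$. ∎

*Proof of (c).* Truth of $\Pi_2$ Presburger sentences $\forall\vec x\,\exists\vec y\,\varphi$ is coNEXP-complete [16]. The reduction in [1] therefore gives the upper bound.

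For hardness, put $\varphi$ in the form above. By [17], a solvable integer linear system in $d$ unknowns has a solution bounded by $d+1$ times the largest absolute subdeterminant of its augmented matrix. Subdeterminants are linear in the right-hand column when they contain it. Hence we can compute a number $c$ of polynomial bit length with this property: whenever $\exists\vec y\,\varphi$ holds, some witness keeps all terms of $\varphi$ below $M:=c\,(1+\sum_i x_i)$.

Consider the entailment
$$\mathop{\ast}_{i<g}\bigl([i]*[gM+i]\bigr)\ \models\ \exists\vec y,\vec m,\vec m'.\ \Pi_\varphi\wedge\bigwedge_{i<g}(m_i+m_i'=M):\ \mathop{\ast}_{i<g}\bigl([gm_i+i]*[gm_i'+i]\bigr).$$
By residues modulo $g$, the two sides describe the same addresses exactly when $\{m_i,m_i'\}=\{0,M\}$ for every $i$. So the entailment is valid exactly when the sentence is true. ∎

## 8. Scope

None of the three admissibility conditions can be dropped from Theorem 1. Without (C1) or without (C2), entailment is undecidable even without arithmetic [10, Table 1]. The succedent in Theorem 5(a) can be written with cells, $\mathsf{arr}$ and assertions. It then satisfies (C1) and (C2), so (C3) is also needed.

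Theorem 1 does not subsume the quantified fragments of [1, 2] or the symbolic chunk-size bound of [4]. It does not allow order comparisons between addresses inside antecedent rules. Theorem 4(a) computes anti-frames and does not synthesise frames.
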